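\documentclass[amsmath,amssymb,nofootinbib]{revtex4}

\newtheorem{theorem}{Theorem}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bA}{\mathbf{A}}

\begin{document}

\title{Exact Limits on Binding an Electron with Gravitational Torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{center}
{\bf Abstract}
\end{center}
\begin{quotation}
Diether and Christian have proposed that the spin-torsion term of the Hehl-Datta equation cancels the electron's electrostatic self-energy at a radius $r_t\simeq 5.8\times10^{-34}$ meter. We replace their semi-classical balance by exact results for the full stationary equations of the same Lagrangian. We keep the gradient terms and the magnetic field, assume no symmetry, and allow either sign of the torsion coupling. First, both net self-energies of a positive-energy bound state are at most twice the mass $m$ in the Lagrangian. However, if $m$ and the total energy both equal the electron mass, the charge radius is at least $0.57$ fermi. Second, for $\alpha\le1/100$, a bound state of nonnegative energy requires $mr_t[1+\frac12\ln_+(\rho_{\max}/m^3)]>10^{-5}$, where $\rho_{\max}$ is its peak density. For the electron this excludes such states of every size, unless the density exceeds $\exp(10^{16})\,m^3$. Third, we construct exact spin-one-half states that torsion does bind, for heavy and weakly charged fermions.
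\end{quotation}

\parskip 5pt

\section{Introduction}

\begin{flushright}
``\ldots the electron is too simple a thing for the question\\ of the laws governing its structure to arise.''

--- P. A. M. Dirac \cite{Dirac}
\end{flushright}

In the Einstein-Cartan-Sciama-Kibble theory of gravity, spin is a source of torsion \cite{Hehl1976}. Eliminating the torsion adds a cubic term to the Dirac equation, as Hehl and Datta showed \cite{HD}. It is natural to ask whether this term can hold a charged fermion together against its own electric field.

Diether and Christian \cite{DC,DC2} argue that it can. They drop the derivative terms in the rest frame, replace the density by $1/r^3$, and obtain, in units $\hbar=c=1$,
\begin{equation}
\frac{\alpha}{r}-\frac{3\pi G}{r^3}=m_e. \label{balance}
\end{equation}
One root lies near the classical radius $r_{\rm cl}=\alpha/m_e\simeq2.818\times10^{-15}$ meter. The other lies near $r_t=\sqrt{3\pi G/\alpha}$, where two energies of about $2.5\times10^{15}$ GeV nearly cancel. They interpret the second root as an electron with finite self-energy and no separate bare mass.

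A root of Eq.~(\ref{balance}), however, need not correspond to a solution of the field equations. What do the field equations themselves allow? We shall find that they do limit the self-energy, and far more strongly than Eq.~(\ref{balance}) suggests, but that they forbid the small electron. We state the results in Section II, compare them with earlier work in Section III, and prove them in the Appendices.

\section{The Spin-Torsion Term in an Exact Bound State}

The Lagrangian density of Ref.~\cite{DC} is
\begin{equation}
\mathfrak{L}=i\bar\psi\gamma^\mu\partial_\mu\psi+e\bar\psi\gamma^\mu A_\mu\psi-\frac14F_{\mu\nu}F^{\mu\nu}-m\bar\psi\psi-\frac{\lambda}{2}(\bar\psi\gamma^5\gamma_\mu\psi)(\bar\psi\gamma^5\gamma^\mu\psi), \label{lag}
\end{equation}
with signature $(+,-,-,-)$ and $\lambda=3\pi G$. As in the derivation given there, curvature is neglected and $\psi$ is a commuting spinor. Non-minimal couplings change the coefficient of the last term \cite{Freidel}, so we allow every real $\lambda$. For $m>0$ and $\alpha=e^2/4\pi>0$ we define
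\begin{equation}
r_t=\sqrt{|\lambda|/\alpha}.
\end{equation}

Let $\ba$ and $\beta$ be the Dirac matrices in the standard representation, and put $\Gamma=i\beta\gamma^5$ and $\bp=-i\nabla$. The bilinears we need are
\begin{equation}
\rho=\psi^\dagger\psi,\qquad \bj=\psi^\dagger\ba\psi,\qquad S=\psi^\dagger\beta\psi,\qquad P=\psi^\dagger\Gamma\psi .
\end{equation}
They satisfy $|\bj|\le\rho$ and $|S|\le\rho$. By the Fierz identity, the last term of Eq.~(\ref{lag}) equals $+\frac{\lambda}{2}(S^2+P^2)$. For a spinor $e^{-i\omega t}\psi(x)$ with static potentials vanishing at infinity, the field equations are therefore
\begin{gather}
(H_0+\Phi-V)\psi=\omega\psi, \label{field}\\
H_0=\ba\cdot\bp+m\beta,\qquad \Phi=\phi-\ba\cdot\bA,\qquad V=\lambda(S\beta+P\Gamma),\nonumber\\
\phi=\alpha\,|x|^{-1}*\rho,\qquad \bA=\alpha\,|x|^{-1}*\bj. \nonumber
\end{gather}
The charge has been absorbed into the potentials.

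A \emph{bound state} is a solution $\psi\in H^1(\mathbb{R}^3,\mathbb{C}^4)$ of Eq.~(\ref{field}) with $\int\rho=1$ and $|\omega|\le m$. The condition on $\omega$ is automatic if $|\psi|\le\text{const}\,(1+|x|)^{-3/2-s}$ for some $s>0$, as explained in Appendix A. Solutions with $\int\rho=N$ are covered by the replacement $(\alpha,\lambda)\to(N\alpha,N\lambda)$, which leaves $r_t$ unchanged.

The total energy, which is the observed rest mass of the state, is
\begin{equation}
E=K+mM+C-T, \label{energy}
\end{equation}
where $K=\int\psi^\dagger\ba\cdot\bp\,\psi$, $M=\int S\in[-1,1]$, and
\begin{equation}
C=\frac{\alpha}{2}\iint\frac{\rho(x)\rho(y)-\bj(x)\cdot\bj(y)}{|x-y|}\,dx\,dy,\qquad T=\frac{\lambda}{2}\int(S^2+P^2).
\end{equation}
Here $C$ is the net electromagnetic self-energy and $-T$ is the spin-torsion energy. Thus $C-T$ is the exact counterpart of the left side of Eq.~(\ref{balance}). Let $q(x,r)$ be the fraction of the charge within distance $r$ of $x$. Let $R$ be the root-mean-square charge radius, so that $R^2=\inf_a\int|x-a|^2\rho$.

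\begin{theorem}
For all $\alpha>0$ and all real $\lambda$, every bound state satisfies
\begin{equation}
K=3T-C,\qquad \omega=mM+C+T,\qquad E=mM+2T. \label{mass}
\end{equation}
Its self-energies obey
\begin{equation}
0<C\le\tfrac12(3m-E),\qquad |T|\le\tfrac12(m+|E|), \label{self}
\end{equation}
and its charge distribution obeys, for all $x$ and $r$,
\begin{equation}
R\ge\frac{\alpha}{\sqrt6\,(3m-E)},\qquad q(x,r)^2\le\frac{2r(3m-E)}{\alpha}. \label{radius}
\end{equation}
\end{theorem}

In particular, $C\le\frac32m$ and $|T|\le2m$ whenever $E\ge0$. The first identity in Eq.~(\ref{mass}) shows what Eq.~(\ref{balance}) omits. If $C$ and $T$ were huge and nearly equal, the gradient energy $K$ would be nearly $2T$, and nothing would cancel it.

The scenario of Ref.~\cite{DC} is $E=m=m_e$. In that case $C$ and $|T|$ are at most $0.511$ MeV, and
\begin{equation}
R\ge\frac{r_{\rm cl}}{2\sqrt6}\simeq5.75\times10^{-16}\ \text{meter},\qquad q(x,r_t)\le2\sqrt{\frac{r_t}{r_{\rm cl}}}<10^{-9}. \label{numbers}
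\end{equation}
The radius is about $10^{18}\,r_t$ or more, and no ball of radius $r_t$ holds even a billionth of the charge. A state with $R\le r_t$ and $E\ge0$ would need a bare mass $m\ge\alpha/(3\sqrt6\,r_t)\simeq3.4\times10^{14}$ GeV. Reversing the sign of the coupling does not help, since Eq.~(\ref{mass}) gives $E<m$ when $\lambda<0$.

Theorem 1 leaves room for the root near $r_{\rm cl}$ and for larger states. The next theorem covers every size. Write $\rho_{\max}=\operatorname{ess\,sup}\rho$ and $\ln_+=\max(\ln,0)$.

\begin{theorem}
Let $0<\alpha\le1/100$ and let $\lambda$ be real. Every bound state with $E\ge0$ and finite $\rho_{\max}$ satisfies
\begin{equation}
m\,r_t\left[1+\frac12\ln_+\frac{\rho_{\max}}{m^3}\right]>10^{-5}. \label{main}
\end{equation}
\end{theorem}

For the electron, $\alpha\simeq1/137$ and $m_er_t\simeq1.5\times10^{-21}$. A bound state of nonnegative energy would therefore need
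\begin{equation}
\rho_{\max}>m_e^3\exp\left(10^{16}\right). \label{absurd}
\end{equation}
For comparison, the Planck number density $G^{-3/2}$ is about $m_e^3\exp(155)$. Adjusting the bare mass changes little. With $|\lambda|=3\pi G$ and the physical $\alpha$, Eq.~(\ref{main}) excludes all bound states with $E\ge0$ and $\rho_{\max}\le G^{-3/2}$ for every $m\le10^{11}$ GeV.

The mechanism does work when the torsion coupling is strong enough.

\begin{theorem}
There is a constant $c_0\in(0,1/10]$ such that, whenever
\begin{equation}
1/c_0\le\lambda m^2\le c_0/\alpha, \label{window}
\end{equation}
there is a bound state with angular momentum $J_3=\frac12$, frequency $0<\omega<m$, density $\rho_{\max}\le m^3$, and energy $E=m[1+O((\lambda m^2)^{-2})]>0$.
\end{theorem}

Torsion is essential to these states, because Theorem 2 forbids them at $\lambda=0$. The choice $\alpha=c_0^2$, $\lambda m^2=1/c_0$ also shows that the constant $10^{-5}$ in Eq.~(\ref{main}) cannot be raised beyond the fixed number $c_0^{-3/2}$.

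\section{Comparison with Earlier Electron Theories}

The closest work is that of Diether and Christian \cite{DC,DC2}, who identified the length $r_t$. That length survives in the exact theory, but it enters through the product $mr_t$ in the binding condition (\ref{main}).

Earlier, Pop\l{}awski \cite{Poplawski} argued from a multipole expansion that torsion gives the electron a size of at least its Cartan radius, about $10^{-27}$ meter. For the overall size of a charged stationary state of Eq.~(\ref{lag}), the bound (\ref{numbers}) is stronger by eleven orders of magnitude. More recently, Fabbri and Cianci \cite{FC} found exact singular solutions of nonlinear Dirac equations and concluded that torsion does not remove their singularities. Their results concern particular solutions, whereas Theorems 1 and 2 need no ansatz. Del Grosso and Pop\l{}awski \cite{DP} obtained a finite one-loop self-energy from non-commuting momenta. That is a different model, and our theorems do not address it.

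Without torsion, stationary Maxwell-Dirac solutions were constructed by Esteban, Georgiev and S\'er\'e \cite{EGS} and by Abenda \cite{Abenda}. Normalized solutions were constructed by Nolasco \cite{Nolasco}, and small ones with $\omega$ near $-m$ by Comech and Stuart \cite{CS}. By Eq.~(\ref{mass}) the latter have $E=\omega-C<0$, so the hypothesis $E\ge0$ in Theorem 2 cannot be dropped. Radford \cite{Radford} proved $|\omega|\le m$ for isolated stationary Maxwell-Dirac systems.

Spinor solitons with a quartic self-coupling were studied numerically in Refs.~\cite{FFK,Soler}. Their existence without the Maxwell field was proved for a class of couplings by Esteban and S\'er\'e \cite{ES}. We know of no earlier counterpart of the bounds (\ref{radius}) and (\ref{main}).

Several of our tools are standard. The identities (\ref{mass}) come from the dilation argument of Derrick \cite{Derrick}; see Ref.~\cite{Dudnikova} for its use with Dirac fields. The inequality $C\ge0$ appears in Ref.~\cite{EGS}. Theorem 3 follows the bifurcation method of Refs.~\cite{Ounaies,BC,CS}. Appendix B uses a splitting of potentials in the manner of Hedberg \cite{Hedberg}, and a comparison argument of the kind used in Thomas-Fermi-von Weizs\"acker theory \cite{BBL}.

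Two ingredients are new. The first is the inequality (\ref{maximal}), which shows that the magnetic attraction of a steady current cannot cancel the cost of concentrating its charge. The second is the $L^1$ estimate (\ref{L1}), which shows that a weak contact force cannot resist the Coulomb repulsion, however widely the state is spread.

\section{Further Remarks and Open Questions}

Our results concern stationary, unquantized fields in flat spacetime. They make no claim about time-dependent states, the quantized theory, or solutions with appreciable curvature.

The last restriction matters for Theorem 3. With $\lambda=3\pi G$, its states have at least Planckian mass and a size of order $Gm$. They solve Eq.~(\ref{field}) exactly, but a physical description of them would require curvature. We have not computed $c_0$, so we do not claim that the window (\ref{window}) is open at $\alpha=1/137$. Nor do we claim that these states are stable.

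Theorem 1 excludes the Planck-size electron with no assumption on the density. For larger states, Theorem 2 leaves the mathematical possibility (\ref{absurd}), far outside the range in which the Lagrangian can be trusted. Can the logarithm in Eq.~(\ref{main}) be removed? And what is the least value of $\lambda m^2$ that binds a fermion with the electron's charge? Both questions remain open.

\appendix

\section{Derivation of the Mass Formula and the Radius Bound}

Unlabelled norms are $L^2$ norms. Since $\psi\in H^1\subset L^6$, we have $V\psi\in L^2$. By Hardy's inequality, $\phi$, $\bA$ and their gradients are bounded. Thus Eq.~(\ref{field}) holds in $L^2$. Its potentials are Hermitian, so $\nabla\cdot\bj=0$. As $\bj\in L^1$, a cutoff argument gives
\begin{equation}
\int\bj\cdot\nabla h=0\qquad\text{for every bounded Lipschitz function }h. \label{div}
\end{equation}

\emph{The frequency condition.} This paragraph only justifies the definition of a bound state. Suppose a normalized solution has $|\psi|\le\text{const}\,(1+|x|)^{-3/2-s}$, where we may take $0<s<\frac12$. An integrable divergence-free field has zero integral. Hence $\phi=\alpha/|x|+O(|x|^{-1-2s})$, while $\bA$ and $V$ are $O(|x|^{-1-2s})$. By the Rellich theorem of Arita and Ito \cite{AI}, the operator $H_0+\alpha(1+|x|^2)^{-1/2}+B(x)$ has no eigenvalue outside $[-m,m]$ if $B$ is bounded, Hermitian and $O(|x|^{-1-2s})$. Therefore $|\omega|\le m$.

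\emph{The identities.} Pairing Eq.~(\ref{field}) with $\psi$ gives
\begin{equation}
K+(mM-\omega)+2C-2T=0. \label{nehari}
\end{equation}
Next let $X(x)=\chi(x/L)\,x$, where $\chi$ is smooth, compactly supported, and equal to one near the origin. The derivatives $\partial_kX_l$ are uniformly bounded and tend to $\delta_{kl}$ as $L\to\infty$. Pair Eq.~(\ref{field}) with $X\cdot\nabla\psi\in L^2$ and take twice the real part. Integration by parts, justified by smooth approximation in $H^1$, and dominated convergence give
\begin{align}
2\,{\rm Re}\langle X\cdot\nabla\psi,\ba\cdot\bp\,\psi\rangle&={\rm Re}\int\left[(\partial_kX_l)\,\psi^\dagger\alpha_kp_l\psi-(\nabla\cdot X)\,\psi^\dagger\ba\cdot\bp\,\psi\right]\to-2K,\nonumber\\
2\,{\rm Re}\langle X\cdot\nabla\psi,(m\beta-\omega)\psi\rangle&=-\int(\nabla\cdot X)(mS-\omega\rho)\to-3(mM-\omega),\nonumber\\
-2\,{\rm Re}\langle X\cdot\nabla\psi,V\psi\rangle&=\frac\lambda2\int(\nabla\cdot X)(S^2+P^2)\to3T.\nonumber
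\end{align}
The electric term is
\[
\int\phi\,X\cdot\nabla\rho=-\int(\nabla\cdot X)\phi\rho+\frac\alpha2\iint\rho(x)\rho(y)\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^3}\,dx\,dy\to-\frac52\int\phi\rho .
\]
The same calculation applies to each component of $\bj$, so $\Phi$ contributes $-5C$ in all. Hence
\begin{equation}
-2K-3(mM-\omega)-5C+3T=0. \label{poho}
\end{equation}
Eqs.~(\ref{nehari}), (\ref{poho}) and (\ref{energy}) give Eq.~(\ref{mass}). It follows that
\begin{equation}
C=\omega-\tfrac12(E+mM),\qquad T=\tfrac12(E-mM). \label{CT}
\end{equation}
Since $\omega\le m$ and $|M|\le1$, the upper bounds in Eq.~(\ref{self}) follow.

\emph{The cost of concentrating charge.} Define $\mu(x)=\sup_{r>0}q(x,r)/r$, so that $0<\mu\le\phi/\alpha$. We claim that
\begin{equation}
\int\rho\,\mu\le\frac{2C}{\alpha}. \label{maximal}
\end{equation}
Fix $x$ with $\rho(x)>0$, and put $\bn=\bj(x)/\rho(x)$, so that $|\bn|\le1$. With $z=y-x$, set
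\[
c(x)=\int\frac{\rho(y)-\bn\cdot\bj(y)}{|z|}\,dy .
\]
Then $\int\rho\,c=2C/\alpha$. For any $r>0$, apply Eq.~(\ref{div}) to $h(y)=\bn\cdot z/\max(|z|,r)$. This gives
\[
c(x)=\int\left[\frac{\rho(y)}{|z|}-\bj(y)\cdot\left(\frac{\bn}{|z|}-\nabla h\right)\right]dy .
\]
For $|z|>r$, the vector in parentheses is $(\bn\cdot z)z/|z|^3$. Its length is at most $1/|z|$, so the integrand is nonnegative. For $|z|<r$, the vector is $\bn\,(1/|z|-1/r)$, so the integrand is at least $\rho(y)/r$. Thus $c(x)\ge q(x,r)/r$ for every $r$. This proves Eq.~(\ref{maximal}), and with it $C>0$.

\emph{The radius.} Every $y$ within distance $r$ of $x$ has $\mu(y)\ge q(x,r)/2r$. So Eq.~(\ref{maximal}) gives $q(x,r)^2\le4rC/\alpha$. Also,
\[
\int|x-y|^2\rho(y)\,dy=\int_0^\infty2r\,[1-q(x,r)]\,dr\ge\int_0^{1/\mu(x)}2r\,[1-\mu(x)r]\,dr=\frac1{3\mu(x)^2}.
\]
Integrating against $\rho(x)$ gives $\int\rho\,\mu^{-2}\le6R^2$. Jensen's inequality then gives $\int\rho\,\mu\ge1/(\sqrt6R)$, so $R\ge\alpha/(2\sqrt6\,C)$. Inserting the bound on $C$ from Eq.~(\ref{self}) completes the proof of Theorem 1.

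\section{Derivation of the Binding Condition}

Choose units with $m=1$, and put
\[
r_0=\min(1,\rho_{\max}^{-1/2}),\qquad\Lambda=1+\ln(1/r_0).
\]
Suppose, contrary to Theorem 2, that $E\ge0$ and $r_t\Lambda\le10^{-5}$. Eqs.~(\ref{self}) and (\ref{CT}) give
\[
C\le\tfrac32,\qquad|T|\le2,\qquad\omega\ge-\tfrac12 .
\]
The matrices $\beta$ and $\Gamma$ anticommute and square to one, so $|V|^2=\lambda^2(S^2+P^2)$. Therefore
\begin{equation}
\delta:=\|V\|=\sqrt{2|\lambda T|}\le2\sqrt\alpha\,r_t,\qquad\delta\le\delta\Lambda\le2\times10^{-5}\sqrt\alpha. \label{delta}
\end{equation}
We write $Y_\nu=e^{-\nu|x|}/4\pi|x|$ for the kernel of $(-\Delta+\nu^2)^{-1}$. It satisfies $\|Y_\nu\|_1=1/\nu^2$ and $\|\nabla Y_\nu\|_1=2/\nu$.

\emph{Step 1: The part of $\psi$ driven by torsion is small.} Since $|\bA|\le\phi$, we have $0\le\Phi\le2\phi$ as matrices. The inequalities of Hardy and Minkowski give $\|\phi g\|\le2\alpha\|\nabla g\|$ for $g\in H^1$. Also $\|H_0g\|^2=\|\nabla g\|^2+\|g\|^2$. Hence
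\[
\|H_0^{-1}\Phi\|=\|\Phi H_0^{-1}\|\le4\alpha\le1/25 .
\]
So $H_s=H_0+s\Phi$ is invertible for $0\le s\le1$, with $\|H_0H_s^{-1}\|\le25/24$. Moreover $dH_s^{-1}/ds=-H_s^{-1}\Phi H_s^{-1}\le0$, which gives
\begin{equation}
H_1^{-1}\le H_0^{-1}\le1. \label{mono}
\end{equation}
Eq.~(\ref{field}) now reads
\begin{equation}
\psi=\xi+\eta,\qquad\xi=\omega H_1^{-1}\psi,\qquad\eta=H_1^{-1}V\psi,\qquad\|H_0\xi\|\le25/24. \label{split}
\end{equation}

Let $t=10^5/\alpha\ge10^7$ and $D=\{x:\mu(x)\le t\}$. On the complement of $D$, Eq.~(\ref{maximal}) and the bound $\phi\ge\alpha\mu$ give
\begin{equation}
\|\psi\|_{L^2(D^c)}\le\sqrt{\frac3{\alpha t}}<0.0055,\qquad\|\xi\|_{L^2(D^c)}\le\frac{\|\phi\xi\|}{\alpha t}<10^{-6}. \label{bad}
\end{equation}

On $D$ we use $\eta=H_0^{-1}V\psi-H_0^{-1}\Phi\eta$. At distance $r=|x-y|$, the kernel of $H_0^{-1}$ has norm at most
\[
|\nabla Y_1|+Y_1=\frac{(1+2r)e^{-r}}{4\pi r^2}\le\frac5{16\pi r^2}.
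\]
Split $H_0^{-1}V\psi$ into the contributions of $r<r_0$, $r>1$ and $r_0\le r\le1$. By Young's inequality and $\|V\psi\|\le\delta/r_0$, the first has norm at most $1.25\,\delta$. By Young's inequality and $\|V\psi\|_1\le\delta$, the second has norm at most $(5/16\pi)\sqrt{4\pi}\,\delta\le0.36\,\delta$.

For the third, an integration by parts shows that each $x\in D$ satisfies
\[
\int_{r_0\le r\le1}\frac{\rho(y)}{r}\,dy\le q(x,1)+\int_{r_0}^1\frac{q(x,r)}{r^2}\,dr\le t\Lambda .
\]
The Cauchy-Schwarz inequality then gives
\[
\int_D\left(\int_{r_0\le r\le1}\frac{|V(y)||\psi(y)|}{r^2}\,dy\right)^2dx\le t\Lambda\iint_{r_0\le r\le1}\frac{|V(y)|^2}{r^3}\,dy\,dx\le4\pi t\Lambda^2\delta^2 .
\]
Adding the three contributions and using Eq.~(\ref{delta}), we find
\[
\|H_0^{-1}V\psi\|_{L^2(D)}\le(1.61+0.36\sqrt t\,\Lambda)\,\delta\le0.4\sqrt t\,\Lambda\delta<0.0026 .
\]
Together with Eq.~(\ref{bad}), this gives $\|\eta\|\le0.0082+\|\eta\|/25$. Hence
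\begin{equation}
\|\eta\|<0.01. \label{eta}
\end{equation}

\emph{Step 2: The frequency is near threshold, and the potential is mostly weak.} By Eq.~(\ref{split}),
\[
\langle\psi,\eta\rangle=1-\omega\langle\psi,H_1^{-1}\psi\rangle .
\]
If $-\frac12\le\omega\le0$, the right side is at least $1-25/48$, contradicting Eq.~(\ref{eta}). So $\omega>0$, and Eq.~(\ref{mono}) gives
\begin{equation}
0\le1-\omega<0.01. \label{omega}
\end{equation}

Next use $\rho\le2|\xi|^2+2|\eta|^2$ and the standard inequality
\[
2\int\frac{|\xi(y)|^2}{|x-y|}\,dy\le2\|\xi\|\|\nabla\xi\|\le\|H_0\xi\|^2 .
\]
They give $\phi\le0.011+2\alpha\,|x|^{-1}*|\eta|^2$. Put $a=2\alpha\|\eta\|^2\le2\times10^{-4}\alpha$ and $d=\|(\phi-0.02)_+\|$. If $\eta=0$, then $d=0$. Otherwise, Jensen's inequality for the probability density $|\eta|^2/\|\eta\|^2$ yields
\begin{equation}
d^2\le\int\left(\frac a{|x|}-0.009\right)_+^2dx=\frac{4\pi a^3}{0.027}<10^{-12}\alpha. \label{excess}
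\end{equation}

Define $\tilde\phi=\min(\phi,0.02)$ and $\tilde{\bA}=(\tilde\phi/\phi)\bA$. Then
\begin{equation}
(H_0-\omega+\tilde\phi-\ba\cdot\tilde{\bA})\psi=f,\qquad f=V\psi-(1-\tilde\phi/\phi)\Phi\psi, \label{trunc}
\end{equation}
and
\begin{equation}
\|f\|_1\le\delta':=\delta+2d\le2.2\times10^{-5}\sqrt\alpha. \label{fbound}
\end{equation}

\emph{Step 3: An $L^1$ estimate.} Put $\theta=1-\omega+\tilde\phi$ and $b=1/32$. By Eq.~(\ref{omega}), $|\tilde{\bA}|\le\theta\le b$. The function $\theta$ is positive and superharmonic, since the minimum of two superharmonic functions is superharmonic. Hence
\begin{equation}
k*\theta\le\|k\|_1\,\theta\qquad\text{for every radial }k\ge0. \label{super}
\end{equation}

In $2\times2$ block notation, for any $b>0$,
\begin{equation}
\big(\ba\cdot\bp+{\rm diag}(2,-b)\big)\big(\ba\cdot\bp+{\rm diag}(b,-2)\big)=-\Delta+2b. \label{inverse}
\end{equation}
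Write $\psi=(u,v)$ and $f=(f_1,f_2)$ in two-component spinors. Eq.~(\ref{trunc}) says that $(\ba\cdot\bp+{\rm diag}(b,-2))\psi=(z_1,z_2)$, where
\[
z_1=(b-\theta)u+\bs\cdot\tilde{\bA}\,v+f_1,\qquad z_2=-\theta v+\bs\cdot\tilde{\bA}\,u+f_2 .
\]
With $Y=Y_{1/4}$, for which $\|Y\|_1=16$ and $\|\nabla Y\|_1=8$, Eq.~(\ref{inverse}) gives
\begin{equation}
u=2Y*z_1+(\bs\cdot\bp\,Y)*z_2,\qquad v=(\bs\cdot\bp\,Y)*z_1-b\,Y*z_2. \label{uv}
\end{equation}

We do not assume that $\psi$ is integrable. For $0<s<1/4$ we therefore use the finite quantities
\[
[g]=\int|g|\,e^{-s|x|}dx,\qquad U=[\theta u],\qquad W=[\theta v],\qquad Z=U+W+\delta'.
\]
From the definitions of $z_1$ and $z_2$,
\begin{equation}
[z_1]\le b[u]-U+W+\delta',\qquad[z_2]\le Z,\qquad[\theta z_1]\le bZ,\qquad[\theta z_2]\le bZ. \label{zs}
\end{equation}
The negative term $-U$ is where the repulsive sign of the Coulomb potential enters.

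Let $k$ be $Y$ or $|\nabla Y|$. From $e^{-s|x|}\le e^{s|x-y|}e^{-s|y|}$ and Eq.~(\ref{super}), applied to $ke^{s|x|}$, we have
\[
[k*g]\le c_s\|k\|_1[g],\qquad[\theta\,(k*g)]\le c_s\|k\|_1[\theta g],
\]
where $c_s\to1$ as $s\to0$. Since $(-\Delta+2b)e^{-s|x|}\ge(2b-s^2)e^{-s|x|}$, we also have the sharper bound $[Y*g]\le[g]/(2b-s^2)$. Applying these bounds to Eq.~(\ref{uv}) gives
\[
\left(b-\tfrac12s^2\right)[u]\le[z_1]+\tfrac14c_s[z_2],\qquad W\le8c_s[\theta z_1]+\tfrac12c_s[\theta z_2].
\]
Now insert Eq.~(\ref{zs}). The terms $b[u]$ cancel, leaving
\[
U\le W+\delta'+\tfrac14c_sZ+\tfrac12s^2[u],\qquad W\le\tfrac{17}{64}c_sZ .
\]
Consequently
\[
Z\le\tfrac{25}{32}c_sZ+2\delta'+\tfrac12s^2[u].
\]
By Cauchy-Schwarz, $s^2[u]=O(s^{1/2})$. Letting $s\to0$, monotone convergence gives $\int\theta(|u|+|v|)\le\frac{57}7\delta'$. Since $\phi\le\theta+(\phi-0.02)_+$, Eqs.~(\ref{excess}) and (\ref{fbound}) yield
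\begin{equation}
\int\phi\,|\psi|\le\tfrac{57}7\delta'+d\le2\times10^{-4}\sqrt\alpha. \label{L1}
\end{equation}

\emph{Step 4: The state cannot carry unit charge.} Let $w=Y_1*\psi=H_0^{-2}\psi$, so that $\|w\|\le1$. By Eq.~(\ref{eta}), $|\langle H_0\xi,H_0^{-1}\psi\rangle|=|\langle\xi,\psi\rangle|\ge0.99$. With Eq.~(\ref{split}), this gives
\begin{equation}
\langle\psi,w\rangle=\|H_0^{-1}\psi\|^2\ge(0.99\times0.96)^2>0.9. \label{lower}
\end{equation}

On the other hand, Eq.~(\ref{field}) gives
\[
(-\Delta+1-\omega^2)w=g,\qquad g=(H_0+\omega)\,Y_1*\big((V-\Phi)\psi\big).
\]
Here $g\in L^2$, and Eqs.~(\ref{delta}) and (\ref{L1}) show that
\[
\|g\|_1\le4\left(\delta+2\int\phi|\psi|\right)<2\times10^{-3}\sqrt\alpha .
\]
Since $\omega^2\le1$, Kato's inequality $\Delta|w|\ge{\rm Re}(w^\dagger\Delta w)/|w|$ \cite{Kato} gives $-\Delta|w|\le|g|$ in the sense of distributions. Therefore $\zeta=|w|-\phi/\sqrt\alpha$ satisfies
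\[
-\Delta\zeta\le|g|-4\pi\sqrt\alpha\,\rho .
\]

We have $\nabla\zeta\in L^2$ and $0\le\zeta_+\le|w|$. So $\min(1,n\zeta_+)$ is a nonnegative test function in $H^1$, and its pairing with $-\Delta\zeta$ is nonnegative. Letting $n\to\infty$ gives
\[
\int_{\zeta>0}\rho\le\frac{\|g\|_1}{4\pi\sqrt\alpha}<1.6\times10^{-4}.
\]
Where $\zeta\le0$ we have $|w|\le\phi/\sqrt\alpha$. Hence
\[
\langle\psi,w\rangle\le\left(\int_{\zeta>0}\rho\right)^{1/2}\|w\|+\frac1{\sqrt\alpha}\int\phi|\psi|<0.02 .
\]
This contradicts Eq.~(\ref{lower}) and proves Theorem 2.

\section{Construction of Torsion-Bound States}

Again let $m=1$, and take $\lambda>0$. Put
\[
\omega=\sqrt{1-\epsilon^2},\qquad\tau=\frac\alpha{2\lambda\epsilon^2},\qquad\psi(x)=\frac\epsilon{\sqrt{2\lambda}}\begin{pmatrix}u(y)\\ \epsilon\,v(y)\end{pmatrix},\qquad y=\epsilon x.
\]
In the variable $y$, Eq.~(\ref{field}) becomes
\begin{align}
\bs\cdot\bp\,v+\frac u{1+\omega}-\tfrac12\hat Su+\tau\hat\phi\,u-\epsilon^2\left(\tau\,\bs\cdot\hat{\bA}+\tfrac i2\hat P\right)v&=0, \label{upper}\\
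\bs\cdot\bp\,u-(1+\omega)v+\epsilon^2\left(\tau\hat\phi+\tfrac12\hat S\right)v-\epsilon^2\left(\tau\,\bs\cdot\hat{\bA}-\tfrac i2\hat P\right)u&=0, \label{lowereq}
\end{align}
where
\begin{gather*}
\hat S=|u|^2-\epsilon^2|v|^2,\qquad\hat P=-2\,{\rm Im}(u^\dagger v),\\
\hat\phi=|y|^{-1}*(|u|^2+\epsilon^2|v|^2),\qquad\hat{\bA}=|y|^{-1}*2\,{\rm Re}(u^\dagger\bs v).
\end{gather*}
The space $H^2$ is an algebra, and convolution with $|y|^{-1}$ maps $L^1\cap L^\infty$ boundedly into $W^{1,\infty}$. So the left sides define a smooth map of $(\epsilon,\tau,(u,v))\in(-1,1)\times\mathbb{R}\times H^2$ into $H^1$.

We restrict both function spaces to the closed real subspaces defined by three conditions:
\begin{enumerate}
\item[(i)] $u$ is even and $v$ is odd.
\item[(ii)] Rotating $y$ by an angle $\vartheta$ about the third axis multiplies both $u$ and $v$ by ${\rm diag}(1,e^{i\vartheta})$. This says $J_3=\frac12$.
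\item[(iii)] $\Theta u=u$ and $\Theta v=-v$, where $(\Theta u)(y)=u^*(y_1,-y_2,y_3)$.
\end{enumerate}
The map preserves (i) and (ii) by parity and rotation invariance. For (iii), note that $\Theta$ anticommutes with $\bs\cdot\bp$. On fields obeying (iii), it also anticommutes with $\bs\cdot\hat{\bA}$ and $i\hat P$, and commutes with $\hat S$ and $\hat\phi$. Hence the map preserves (iii) as well.

Let $Q$ be the positive, radial, exponentially decaying solution of $-\Delta Q+Q=Q^3$ in $\mathbb{R}^3$. The kernel of $L_+=-\Delta+1-3Q^2$ is spanned by the three derivatives $\partial_kQ$, and the kernel of $L_-=-\Delta+1-Q^2$ is spanned by $Q$ \cite{Weinstein,Kwong}. At $\epsilon=\tau=0$, Eqs.~(\ref{upper}) and (\ref{lowereq}) have the solution
\[
u=Qe_1,\qquad v=\tfrac12\bs\cdot\bp\,Qe_1,\qquad e_1=(1,0)^T,
\]
which obeys (i)--(iii). The linearization there is
\[
(u',v')\mapsto\left(\bs\cdot\bp\,v'+\tfrac12(1-Q^2)u'-Q^2({\rm Re}\,u'_1)\,e_1,\ \ \bs\cdot\bp\,u'-2v'\right).
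\]
It is a compact perturbation of $\ba\cdot\bp+{\rm diag}(\frac12,-2)$, which is invertible on the restricted spaces by Eq.~(\ref{inverse}). So it is Fredholm of index zero.

An element of its kernel satisfies
\[
v'=\tfrac12\bs\cdot\bp\,u',\qquad L_+{\rm Re}\,u_1'=0,\qquad L_-u_2'=0,\qquad L_-{\rm Im}\,u_1'=0.
\]
Conditions (i), (ii) and (iii) force ${\rm Re}\,u_1'$, $u_2'$ and ${\rm Im}\,u_1'$, respectively, to vanish. The linearization is therefore invertible. The implicit function theorem gives a smooth family of solutions for $(\epsilon,\tau)$ near $(0,0)$.

It remains to normalize. Put $n(\epsilon,\tau)=\|u\|^2+\epsilon^2\|v\|^2$, which is smooth and positive near the origin. Then $\int\rho=n/(2\lambda\epsilon)$. The conditions $\int\rho=1$ and $\tau=\alpha/(2\lambda\epsilon^2)$ are together equivalent to
\[
\left(\frac1\lambda,\ \alpha\lambda\right)=\left(\frac{2\epsilon}n,\ \frac{n^2\tau}2\right).
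\]
The right side is a local diffeomorphism at $(\epsilon,\tau)=(0,0)$, and it preserves the sign of each coordinate. So every pair with $0<1/\lambda\le c_0$ and $0<\alpha\lambda\le c_0$ is attained, if $c_0$ is small enough. This is the window (\ref{window}).

Finally, $\epsilon$ is of order $1/\lambda$, and the scaling gives $M=1-O(\epsilon^2)$, $T=O(\epsilon^2)$ and $\rho_{\max}=O(\epsilon^3)$. By Eq.~(\ref{mass}), $E=1+O(\lambda^{-2})$. Decreasing $c_0$ if necessary gives $E>0$ and $\rho_{\max}\le1$. This proves Theorem 3.

\end{document}
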